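\documentclass[12pt]{amsart}

\usepackage{fullpage, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{The $c_2$ invariant at $2$ of all 4-regular circulant graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $c_2$ invariant assigns to a graph one residue for each prime, and carries information about the Feynman period of the graph.

We determine it at the prime $2$ for the decompletion of every connected 4-regular circulant graph, and more generally of every toroidal grid. If $a$ and $b$ are coprime and of opposite parity, the value for $C_n(a,b)$ is the sum of the $n$th powers of $(a^2+b^2-1)/4$ explicit elements of $\overline{\F}_2$. These come from the $(a+b\ii)$-torsion of the elliptic curve $y^2+y=x^3+x$. If $a$ and $b$ are both odd, the value is $n$ times such a sum.
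\end{abstract}

\maketitle

\section{Introduction}

Deleting a vertex from a connected 4-regular graph $\Gamma$ leaves a four-point Feynman graph of $\phi^4$ theory, called a \textbf{decompletion} of $\Gamma$. Our graphs will be vertex transitive, so the choice of vertex is immaterial, and as in \cite{Ycirc} we write $\widetilde{\Gamma}$ for the result.

\begin{definition}
For a subgroup $L\subseteq\Z^2$ of finite index $n$, the \textbf{toroidal grid} $\Gamma_L$ is the quotient of the infinite square grid by $L$. The \textbf{circulant graph} $C_n(a,b)$ has vertex set $\Z/n\Z$, with $j$ adjacent to $j\pm a$ and $j\pm b$.
\end{definition}

By changing the gaps by multiples of $n$, every connected 4-regular circulant can be written as $C_n(a,b)$ with $0<a<b$ coprime. It is then the simple toroidal grid with $L=\{(r,s): ar+bs\equiv 0 \bmod n\}$.

\medskip

The \textbf{Kirchhoff polynomial} of a graph $G$ is $\Psi_G=\sum_T\prod_{e\notin T}a_e$, summed over spanning trees $T$, and the \textbf{Feynman period} is the projective integral of $\Psi_G^{-2}$. Schnetz \cite{SFq} introduced an arithmetic counterpart of the period, which was developed in \cite{BrS}.

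\begin{definition}
If $G$ has at least three vertices, the number of zeros of $\Psi_G$ over $\F_p$ is divisible by $p^2$. The quotient, taken modulo $p$, is the \textbf{$c_2$ invariant} $c_2^{(p)}(G)$.
\end{definition}

The zigzags $\widetilde{C_n}(1,2)$ have $c_2^{(p)}=-1$. Yeats \cite{Ycirc} proved that $c_2^{(2)}(\widetilde{C_n}(1,3))\equiv n$ for $n\geq7$ and that $c_2^{(2)}(\widetilde{C_{2k+2}}(1,k))=0$ for $k\geq3$. For seven more pairs of gaps she showed that, at any fixed prime, the invariant solves some finite system of recurrences. Chorney and Yeats \cite{CY} extended this finiteness to all recursively constructible families, and proved that $c_2^{(2)}=0$ for decompleted products of two cycles. Computer calculations in \cite{Ypref} treat $\widetilde{C_n}(1,3)$ and $\widetilde{C_n}(2,3)$ at small primes; in particular the second family has period $7$ at $p=2$. Panzer and Yeats \cite{PY} expressed $c_2^{(p)}$ through the Martin invariant, which provides further recurrences. In all these works each new pair of gaps needs its own system of recurrences, and the systems grow quickly with the gaps.

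We give one formula which covers every case at $p=2$.

\begin{definition}\label{def B}
Let $a,b>0$ with $a+b=2d+3$ odd, and put $F=u^a(u+1)^b$. Let $\cB_{a,b}$ be the set of monic $B\in\overline{\F}_2[u]$ of degree $d$ such that $B(0)B(1)\neq0$ and $B$ divides $F(B')^2+(F')^2$.
\end{definition}

This set has $(a^2+b^2-1)/4$ elements, which correspond to torsion points on an elliptic curve (Proposition~\ref{torsion}). Let $\Gamma_L$ be simple. If it is bipartite then $c_2^{(2)}(\widetilde{\Gamma_L})=0$ (Proposition~\ref{bipartite}). Otherwise, up to a reflection, $L$ has a basis $(b,-a),(r,s)$ with $a,b$ as in the definition and $ar+bs=n$, and Theorem~\ref{main} says that
\[
c_2^{(2)}(\widetilde{\Gamma_L})=\sum_{B\in\cB_{a,b}}B(0)^rB(1)^s .
\]
For a circulant with coprime gaps of opposite parity, this is a sum of $n$th powers (Theorem~\ref{opposite}). For coprime odd gaps $a<b$ the invariant is $n$ times the power sum belonging to the gaps $(b-a)/2$ and $(b+a)/2$ (Theorem~\ref{both odd}). Yeats's formula for $\widetilde{C_n}(1,3)$ is the first instance of this last statement.

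Section~\ref{prelim} turns $c_2^{(2)}$ into a count of closed trails. Sections~\ref{sec bip} and~\ref{sec wind} simplify the count by discarding asymmetric configurations, as was done for spanning forests in \cite{Ycirc,CY}. Section~\ref{sec transfer} evaluates what is left using commuting transfer matrices. The integrability of square grid Feynman graphs goes back to Zamolodchikov \cite{Z}, and Varchenko \cite{V} studied a different integrable system, the Gaudin model, modulo $p$. Sections~\ref{sec opp} and~\ref{sec odd} specialize to circulants.

\section{Preliminaries}\label{prelim}

A \textbf{transition system} of a 4-regular graph $\Gamma$, in which loops and multiple edges are allowed, is a choice at each vertex of one of the three pairings of its half-edges. It partitions the edges into closed trails, which we call \textbf{circuits}. Let $N_j(\Gamma)$ be the number of systems with exactly $j$ circuits.

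The \textbf{Martin invariant} $M(\Gamma)$ of a graph with at least three vertices is $0$ if $\Gamma$ has a loop, and is $1$ for the doubled triangle. Otherwise it is the sum of the invariants of the three graphs obtained by splitting a vertex according to its three pairings.

\begin{prop}[Theorem 6.2 of \cite{PY}, for $p=2$]\label{PY}
If $\Gamma$ is 4-regular with at least six vertices then $c_2^{(2)}(\Gamma\smallsetminus v)\equiv M(\Gamma)/6 \bmod 2$ for every vertex $v$.
\end{prop}

This also holds for $K_5=C_5(1,2)$, since $M(K_5)=6$.

\begin{lemma}\label{three}
Let $\Gamma$ be 4-regular with $n\geq 3$ vertices. Then $N_2(\Gamma)$ is even. If $\Gamma$ is simple then $c_2^{(2)}(\Gamma\smallsetminus v)\equiv N_3(\Gamma) \bmod 2$.
\end{lemma}

\begin{proof}
Put $J(x)=\sum_jN_jx^j$. This polynomial satisfies the three-term recursion at a vertex with no loop, and removing a vertex with a loop extracts a factor $x+2$. It equals $x(x+2)$ for one vertex and $x(x+2)(x+8)$ for the doubled triangle. By induction $J=x(x+2)g(x)$ with $g\in\Z[x]$ and $g(-2)=6M(\Gamma)$. Modulo $2$ we have $N_2\equiv g(0)$ and $N_3\equiv g'(0)$.

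Orienting the circuits shows that $J(2)$ is $2^n$ times the number of Eulerian orientations, and that number is even by reversal. So $2^{n-2}$ divides $g(2)$, and $g(0)$ is even. If $\Gamma$ is simple then $n\geq5$, so
\[
6M(\Gamma)=g(-2)\equiv g(2)-4g'(2)\equiv4N_3 \mod 8 .
\]
Now apply Proposition~\ref{PY}.
\end{proof}

A circuit of $\Gamma_L$ has a homology \textbf{class} in $L$, defined up to sign. All the edges, directed rightwards and upwards, form a cycle of class $(n,n)$. Hence
\begin{equation}\label{total}
\text{the classes of the circuits of any system add up to $(n,n)$ modulo $2L$.}
\end{equation}
Suppose $L$ has index $2$ in $L'\subseteq\Z^2$. When counting systems of $\Gamma_L$ with given classes modulo $2$, we may keep only those fixed by the deck translation. These are the lifts of the systems of $\Gamma_{L'}$. A circuit of class $\gamma\in L$ lifts to two circuits of class $\gamma$, and a circuit of class $\gamma\notin L$ lifts to one of class $2\gamma$.

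\medskip

We will need four standard facts about multiplicities of isolated solutions of $k$ polynomial equations in $k$ unknowns, over an algebraically closed field of characteristic $2$. See \cite{Fu} for the first three and \cite{SS} for the last.
\begin{itemize}
\item[(M1)] Squaring one equation, or substituting a square for one unknown, doubles every multiplicity.
\item[(M2)] Let the equations depend on parameters. Suppose that, for some positive weights on the unknowns, their parts of top weight are independent of the parameters and vanish together only at $0$. Then the quotient ring is free over the ring of parameters. Its rank is the product of the weights of the equations divided by the product of the weights of the unknowns. In particular multiplicities add under specialization.
\item[(M3)] Suppose some of the equations define the cycle $\sum m_jY_j$. Then a solution has multiplicity $\sum m_je_j$, where $e_j$ is the intersection multiplicity of the other equations on $Y_j$. One may compute $e_j$ on any variety mapping finitely and birationally onto $Y_j$, by summing over the preimages.
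\item[(M4)] On the local ring of a solution there is a linear form $\ell$ such that multiplication by $f$ has trace $\ell(f\cdot\mathrm{Jac})$, where $\mathrm{Jac}$ is the Jacobian determinant. Taking $f=1$, if the multiplicity is odd then $\mathrm{Jac}\neq0$ in the local ring.
\end{itemize}

Finally, for a polynomial $f(u)$ in characteristic $2$ write $f^+(u)=f(u+1)$. Both $f+f^+$ and $ff^+$ are polynomials in $z=u^2+u$. If $\deg f\leq 2j+2$ then $f+f^+$ has degree at most $j$ in $z$. If $\deg f\leq2j+1$ then its coefficient of $z^j$ is the coefficient of $u^{2j+1}$ in $f$.

\section{Bipartite grids}\label{sec bip}

This case needs only a translation. It includes $C_n(a,b)$ whenever $n$ is even and $a,b$ are odd.

\begin{prop}\label{bipartite}
If $\Gamma_L$ is simple and bipartite then $c_2^{(2)}(\widetilde{\Gamma_L})=0$.
\end{prop}

\begin{proof}
Here $L$ has index $n/2$ in the lattice of vectors with even coordinate sum, so $(n/2,n/2)\in L$. Choose $L'\subseteq\Z^2$ containing $L$ with index $2$. By \eqref{total} for $L'$, every system of $\Gamma_{L'}$ has an even number of circuits with class outside $L$. Its lift therefore has an even number of circuits. So $N_3(\Gamma_L)$ is even, and Lemma~\ref{three} applies.
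\end{proof}

\section{Non-bipartite grids -- winding numbers}\label{sec wind}

If $\Gamma_L$ is not bipartite, then $L$ has a basis whose first vector has odd coordinate sum. Adding an even multiple of the second vector, we can make both its coordinates nonzero. After a reflection and changes of sign the basis is
\begin{equation}\label{basis}
(b,-a),\ (r,s)\qquad\text{with } a,b>0,\quad a+b \text{ odd},\quad ar+bs=n .
\end{equation}
Let $w$ be the linear function with $w(b,-a)=0$ and $w(r,s)=1$. Its value on the class of a circuit $C$ is the \textbf{winding number} $w(C)$, and we call $C$ odd or even accordingly. Since $w(n,n)=a+b$, every system has an odd number of odd circuits by \eqref{total}.

Put $X=\xi+\xi^{-1}$ and $Y=\eta+\eta^{-1}$, and define
\[
Z_L=\sum_{\text{systems}}\ \prod_{\text{circuits }C}\left(\xi^{w(C)}+\xi^{-w(C)}+\eta^{w(C)}+\eta^{-w(C)}\right)\in\F_2[X,Y].
\]

\begin{prop}\label{coefficient}
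The polynomial $Z_L$ is unchanged when $(r,s)$ is doubled. If $\Gamma_L$ is simple then $c_2^{(2)}(\widetilde{\Gamma_L})$ is the coefficient of $X^2Y$ in $Z_L$.
\end{prop}

\begin{proof}
When $(r,s)$ is doubled, an odd circuit lifts to one circuit with the same winding number, and an even circuit lifts to two with half the winding number. In characteristic $2$ the weight is preserved in both cases. This proves the first statement.

Split $N_3=N_{ooo}+N_{oee}$ according to the parities of the three circuits. Let $N_{o2}$ count the systems with two circuits, one odd and one with $w\equiv2\bmod4$. The weight of a circuit is a polynomial in $X$ plus the same polynomial in $Y$. It begins with $X+Y$ if $w$ is odd and with $(X+Y)^2$ if $w\equiv2\bmod4$, and otherwise it has no terms of degree below $4$. So the coefficient of $X^2Y$ is $N_{ooo}+N_{o2}$. By Lemma~\ref{three} it is enough to prove the following.
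\begin{itemize}
\item[(i)] If $n\geq3$ and $\Gamma_L$ has no loops then $N_{o2}$ is even.
\item[(ii)] If $\Gamma_L$ is simple then $N_{oee}$ is even.
\end{itemize}

\textbf{Odd $n$.} We count the systems fixed by the point reflection in the origin. On the torus this reflection fixes the vertex $0$, the edge midpoints $(n/2,0)$ and $(0,n/2)$, and the face centre $(n/2,n/2)$. There $w$ takes the values $0$, $a/2$, $b/2$ and $(a+b)/2$. Cut $\Gamma_L$ at the first three points and let $H$ be the quotient by the reflection. It is a 4-regular graph with four dangling half-edges, or legs. Legs $1$ and $2$ end at the origin, leg $3$ ends at the midpoint where $w$ is an integer, and leg $4$ ends at the other midpoint. A fixed system of $\Gamma_L$ is a system of $H$ together with any of the three pairings at $0$. A system of $H$ consists of two paths between legs and some circuits.

Choose a lift to $\Z^2$ of each vertex of $H$. An edge $e$ leads from the chosen lift of one end to the image of the chosen lift of the other under a map $v\mapsto\pm v+\gamma$ with $\gamma\in L$. Define $\delta(e)\in\F_2$ to be $1$ when the sign is negative, and put $\epsilon(e)=w(\gamma)\bmod2$. For legs $1,2,3$ let $\epsilon$ be the value of $w$, modulo $2$, at the free end of the lifted leg. Extend $\delta$ and $\epsilon$ additively. The pieces of a system of $H$ lift as follows.
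\begin{itemize}
\item A circuit with $\delta=1$ gives one circuit of class $0$. A circuit with $\delta=0$ gives two circuits.
\item If the legs are paired as $12|34$, then the path $34$ gives an odd circuit. The path $12$ gives two closed trails at $0$ of classes $\pm\gamma$, where $w(\gamma)\equiv\epsilon(12)\bmod2$. The three pairings at $0$ make these into two circuits of class $\gamma$, one of class $2\gamma$, or one of class $0$.
\item Otherwise each path gives one closed trail at $0$. The path containing leg $4$ gives an odd trail, and the other has $w\equiv2\epsilon\bmod4$. One pairing at $0$ keeps them separate. The other two both merge them into an odd circuit, and so cancel in our counts.
\end{itemize}
Therefore, modulo $2$,
\begin{align}
N_{o2}&\equiv\sum_{\text{no circuit}}\epsilon(\text{the path avoiding leg }4),\label{o2}\\
N_{oee}&\equiv\sum_{\substack{\text{no circuit}\\ 12|34}}\big(1+\epsilon(12)\big)+\sum_{\substack{\text{one circuit }C\\ \text{not }12|34}}\delta(C),\label{oee}
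\end{align}
where the sums are over systems of $H$.

In \eqref{o2}, fix the pairings away from the vertex carrying leg $4$. If a trail joins two of its other half-edges, then two pairings at this vertex create no circuit, and they contribute equally. If not, its other half-edges lead along three trails to legs $1,2,3$, and each of these trails is counted by two of the three pairings. This proves (i).

Now let $\Gamma_L$ be simple. The boundary of the fixed face becomes two parallel edges $e,e'$ between distinct vertices $v,v'$ of $H$. Going around them effects the reflection in the face centre, so $\delta(e)+\delta(e')=\epsilon(e)+\epsilon(e')=1$. Exchanging $e$ with $e'$ is an involution on the systems of $H$, and it fixes exactly those in which $ee'$ is a circuit. Summing over its orbits, the first sum in \eqref{oee} counts modulo $2$ those of its systems in which the path $12$ contains $e$, and the second counts those in which $C$ contains $e$. Cut $e$ into two new legs $5,6$. Then $N_{oee}$ has the parity of the number of systems with no circuit which pair the legs as
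\[
15|26|34,\qquad 16|25|34,\qquad 13|24|56\qquad\text{or}\qquad14|23|56 .
\]

Fix the pairings away from $v,v'$, and consider the four half-edges at $v,v'$ not belonging to $e,e'$. If a trail joins two of them, the systems cancel in pairs: reverse that trail if its ends are at the same vertex, and exchange it with $e'$ if not. Otherwise the four half-edges lead to legs $1,2,3,4$. If legs $3$ and $4$ arrive at the same vertex, the first two pairings in the list occur once each and the last two do not occur. If they arrive at different vertices, one of the first two and one of the last two occur, once each. This proves (ii).

\textbf{Even $n$.} Adding $(b,-a)$ to $(r,s)$ if necessary, we may assume that $r$ and $s$ are even. Let $L'$ be obtained by halving $(r,s)$. A lifted system with two circuits has both odd or both of the same winding number, which proves (i). A lifted system is counted by $N_{oee}$ exactly when it comes from two circuits, one odd and one with $w\equiv0\bmod4$. So
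\[
N_{oee}(\Gamma_L)\equiv N_2(\Gamma_{L'})-N_{o2}(\Gamma_{L'}) \mod 2 .
\]
If $\Gamma_L$ is simple then $\Gamma_{L'}$ has no loops and at least three vertices, so both terms are even by Lemma~\ref{three} and (i).
\end{proof}

\section{Non-bipartite grids -- transfer matrices}\label{sec transfer}

This section proves the main result.

\begin{thm}\label{main}
If $\Gamma_L$ is simple and $L$ has the basis \eqref{basis}, then
\[
c_2^{(2)}(\widetilde{\Gamma_L})=\sum_{B\in\cB_{a,b}}B(0)^rB(1)^s .
\]
\end{thm}

We will write $Z_L$ as a trace and find which eigenvalues contribute to the coefficient of $X^2Y$. All linear algebra is in characteristic $2$.

Let $V$ have basis $e_1,e_2,e_{-2},e_{-1}$ and the form $\omega(e_j,e_k)=\delta_{j,-k}$. Put $\Omega=\sum_k e_k\otimes e_{-k}$. On $V\otimes V$ let $\sP$ exchange the factors, let $\sE(v\otimes v')=\omega(v,v')\Omega$, and define
\[
R(u)=u+\sP+\sE,\qquad \sS=R(0),\qquad \sT=R(1).
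\]
Identifying $V$ with its dual, $\sT$ is the sum of the three pairings of four indices. Its image is the span $\Lambda^2V$ of the tensors $v\wedge v'=v\otimes v'+v'\otimes v$. Subscripts will show the factors on which an operator acts. We have $\sP\sE=\sE\sP=\sE$ and $\sE^2=0$, and transposition in one factor exchanges $\sP$ and $\sE$. Hence
\begin{equation}\label{slide}
R(u)^2=(u+1)^2,\qquad R_{12}(u)\sE_{23}=R_{13}(u)\sE_{23},\qquad \sE_{23}R_{12}(u)=\sE_{23}R_{13}(u).
\end{equation}
It follows that $\sS_{12}+\sS_{13}$ commutes with $\sS_{23}$ and that $\sS_{12}\sS_{13}\sS_{23}=\sS_{23}\sS_{13}\sS_{12}$. Expanding in $u$ and $v$ then gives the Yang--Baxter equation
\begin{equation}\label{YB}
R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u).
\end{equation}
This $R$ is a reduction modulo $2$ of the orthogonal $R$-matrix of \cite{ZZ}.

Take parameters $\theta_1,\ldots,\theta_m$ and put $\phi(u)=\prod_j(u+\theta_j)$, $h=\mathrm{diag}(\xi,\eta,\eta^{-1},\xi^{-1})$ and $\cH=V^{\otimes m}$. With two auxiliary copies of $V$ labelled $0$ and $0'$, let
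\[
M_0(u)=h_0R_{0m}(u+\theta_m)\cdots R_{01}(u+\theta_1).
\]
By \eqref{YB}, the operator $\cL(u)=R_{0j}(u)R_{0'j}(u+1)$ preserves $\Lambda^2V\otimes V$. So, following the fusion procedure of \cite{KRS}, we get two polynomials whose coefficients are operators on $\cH$:
\[
t(u)=\tr_{V}M_0(u),\qquad \tau(u)=\tr_{\Lambda^2V}M_0(u)M_{0'}(u+1).
\]
Their top terms are $(X+Y)u^m$ and $XYu^{2m}$. Abbreviating $R_{jk}(\theta_j+\theta_k)$ to $R_{jk}$, put also
\[
K_j=R_{j,j-1}\cdots R_{j1}h_jR_{jm}\cdots R_{j,j+1},\qquad
\bar K_j=R_{j,j+1}\cdots R_{jm}h_j^{-1}R_{j1}\cdots R_{j,j-1}.
\]

\begin{lemma}\label{functional}
The coefficients of $t$ and $\tau$ commute with each other and with all $K_j,\bar K_j$, and
\begin{equation}\label{K}
\begin{aligned}
t(\theta_j)&=K_j+\bar K_j, & K_j\bar K_j&=\bar K_jK_j=\phi(\theta_j+1)^2,\\
\tau(\theta_j)&=K_j\,t(\theta_j+1),\qquad & \tau(\theta_j+1)&=t(\theta_j+1)\bar K_j .
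\end{aligned}
\end{equation}
Moreover $\tau$ is a polynomial in $u^2$, and
\begin{equation}\label{system}
tt^++\tau+\tau^+=(X+Y)^2\phi\phi^+,\qquad
\tau\tau^++(\phi t+\phi^+t^+)^2=(XY\phi\phi^+)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{YB}, $R_{00'}(u+v)$ conjugates $M_0(u)M_{0'}(v)$ to $M_{0'}(v)M_0(u)$ for generic $u,v$, so $t(u)$ and $t(v)$ commute. The same argument applies with $\tau$ in place of either, since the resulting products of two or four $R$-matrices preserve each $\Lambda^2V$. Next, $R_{j,j+1}$ intertwines $M_0$ with the product in which the factors $j$ and $j+1$ are exchanged. Under the trace, $h_m$ likewise moves the factor $m$ to the other end. The operators $K_j$ and $\bar K_j$ thus carry the factor $j$ once around, in opposite directions, so they commute with $t$ and $\tau$.

In $t(\theta_j)$ the $j$th factor is $\sP_{0j}+\sE_{0j}$. Bring it to the front of the trace. The first summand gives $K_j$, and the second gives the transpose of $K_j$ in the $j$th factor, which is $\bar K_j$. The product $K_j\bar K_j$ is found from \eqref{slide}.

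The operators $\sE_{0j}\sT_{0'j}=\sE_{0j}\sT_{00'}$ and $\sT_{0j}\sP_{0'j}=\sP_{0'j}\sT_{00'}$ vanish on $\Lambda^2V\otimes V$, since $\sT^2=0$. So on this space
\[
\cL(0)=\sP_{0j}\sT_{0'j}=\sT_{00'}\sP_{0j},\qquad \cL(1)=\sT_{0j}\sE_{0'j}=\sT_{00'}\sE_{0'j}.
\]
These expressions map all of $V^{\otimes3}$ into $\Lambda^2V\otimes V$. After inserting them into $\tau(\theta_j)$ and $\tau(\theta_j+1)$ we may therefore take the trace over all of $V\otimes V$. It then factors, giving the second line of \eqref{K}.

To show that $\tau'=0$, define maps between $V$ and $\Lambda^2V\otimes V$ by
\begin{align*}
\iota_1(v)&=\Omega\otimes v, & \pi_1\big((v_1\wedge v_2)\otimes v_3\big)&=\omega(v_2,v_3)v_1+\omega(v_1,v_3)v_2,\\
\iota_2(v)&=\textstyle\sum_k(v\wedge e_k)\otimes e_{-k}, & \pi_2\big((v_1\wedge v_2)\otimes v_3\big)&=\omega(v_1,v_2)v_3 .
\end{align*}
Then $\pi_2\iota_1=0$ and $\pi_1\iota_1=\pi_1\iota_2=\pi_2\iota_2=1$. The map $(\iota_1+\iota_2)(\pi_1+\pi_2)$ sends $(v_1\wedge v_2)\otimes v_3$ to the sum of its three cyclic permutations; as both sides are alternating, it suffices to check this on $e_1,e_{-1},e_2$. Using this, the formulas above become
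\[
\cL(0)=1+\iota_2\pi_1+(\iota_1+\iota_2)\pi_2,\qquad \cL(1)=(\iota_1+\iota_2)\pi_1 .
\]
With $D=\iota_1\pi_2$ we find
\[
[D,\cL(0)]=[D,\cL(1)]=\iota_1\pi_1+\iota_1\pi_2+\iota_2\pi_2=1+\cL(0)+\cL(1).
\]
Since $\cL(u)=u^2+u+(u+1)\cL(0)+u\cL(1)$, this says that $\cL'=[D,\cL]$. But $D$ acts only on $\Lambda^2V$ and commutes with $h_0h_{0'}$. So $\tau'$ is the trace of a commutator with $D$, and is zero.

For \eqref{system} we may take the $\theta_j$ generic. The two sides of the first equation differ by a polynomial of degree less than $m$ in $z$, and those of the second by a polynomial of degree less than $m$ in $z^2$. By \eqref{K} both differences vanish at every $u=\theta_j$, so they are zero.
\end{proof}

Now read \eqref{system} as $2m$ equations for scalar polynomials $t$ and $\tau$ with the given top terms. The unknowns are the $m$ lower coefficients of $t$ and the $m$ lower coefficients of $\tau$ as a polynomial in $u^2$. Let $\cH_{t,\tau}$ be the joint generalized eigenspace on which the two operators have these eigenvalues.

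\begin{lemma}\label{complete}
For all values of the parameters, $\dim\cH_{t,\tau}$ is the multiplicity of $(t,\tau)$ as a solution of \eqref{system}.
\end{lemma}

\begin{proof}
Give the unknowns in $t$ weight $2$ and those in $\tau$ weight $3$. Since $ff^+=0$ forces $f=0$, (M2) shows that the quotient ring is free of rank $4^m=\dim\cH$. It is enough to show that for generic parameters there are $4^m$ distinct joint eigenvalues. Indeed every linear form in the unknowns then has the same characteristic polynomial on $\cH$ as on the quotient ring, and this identity specializes.

Set $\xi=\eta^2$ and let $\eta\to\infty$. Then $t/\eta^2$ and $\tau/\eta^3$ tend to the diagonal entries at the auxiliary vectors $e_1$ and $e_1\wedge e_2$. Grade $V$ by the exponents of $\eta$ in $h$. Each $R$ preserves total degree, and these two auxiliary vectors are the only ones of top degree. So both limits are triangular when the basis tensors of $\cH$ are ordered lexicographically by degree.

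Their diagonal entries are $\prod_j(u+\theta_j+c_j)$ and $\prod_j(u+\theta_j+c_j')^2$. By the formulas for $R$ and $\cL$, the pair $(c_j,c_j')$ is $(1,1)$, $(0,1)$, $(0,0)$ or $(1,0)$ as the $j$th factor is $e_1$, $e_2$, $e_{-2}$ or $e_{-1}$. For generic $\theta_j$ these $4^m$ pairs of polynomials are distinct.
\end{proof}

From now on let $m=a+b=2d+3$, and form $t$ and $\tau$ with $h=1$ and
\[
\theta_1=\cdots=\theta_a=1,\qquad\theta_{a+1}=\cdots=\theta_m=0 .
\]
Thus $\phi=F^+$, with $F$ as in Definition~\ref{def B}. Since $F'$ has no zeros other than $0$ and $1$, every $B\in\cB_{a,b}$ is squarefree. Choose $A$ of degree less than $d$ with $A^2\equiv F\bmod B$. Then $F+A^2+AB$ and its derivative both vanish at the roots of $B$, so
\begin{equation}\label{pell}
F=A^2+AB+B^2f\qquad\text{with $f$ a monic cubic.}
\end{equation}
Conversely, any identity of this form gives $F\equiv A^2$ and $F'\equiv AB'$ modulo $B$, and hence the divisibility in Definition~\ref{def B}.

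\begin{lemma}\label{parity}
Every solution of \eqref{system} has multiplicity divisible by $16$. The solutions with $\tau(1)\neq0$ whose multiplicity is not divisible by $32$ correspond bijectively to $\cB_{a,b}$, by $t=B^2$.
\end{lemma}

\begin{proof}
\textbf{The top coefficients.} Substitute $\tau=Q^2$ and take square roots of the $m$ equations in the second half of \eqref{system}. By (M1) this preserves multiplicities. We get
\begin{equation}\label{tQ}
tt^+=(Q+Q^+)^2,\qquad QQ^+=F^+t+Ft^+,
\end{equation}
with $t=\sum_{j<m}t_ju^j$ and $Q=\sum_{j<m}Q_ju^j$. Take in turn the coefficients of $z^{m-1}$ and $z^{m-2}$ in the first equation, of $z^{m-1}$ in the second, and of $z^{m-3}$ in the first. Each, modulo the square roots of the earlier ones, is a square:
\[
t_{m-1}^2,\qquad t_{m-2}^2,\qquad Q_{m-1}^2,\qquad (t_{m-3}+Q_{m-2})^2 .
\]
This gives the factor $16$. The coefficient of $z^{m-2}$ in the second equation is now $Q_{m-2}^2+Q_{m-2}$. If $Q_{m-2}=0$ there is one more square among the equations, namely $t_{m-4}^2$, or $Q_0^2$ when $m=3$. So it remains to find the solutions of odd multiplicity of \eqref{tQ} with $t$ and $Q$ monic of degrees $2d$ and $2d+1$.

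\textbf{Reduction to $t=B^2$.} For generic $Q$, the polynomial $Q+Q^+$ has $d$ pairs of simple roots $v,v+1$. A solution $t$ of the first equation takes from each pair one of the factors $(u+v)^2$, $(u+v+1)^2$ or $(u+v)(u+v+1)$. All these $t$ are separable over the coefficients of $Q$. Perturbing the double roots of the right side shows that each use of the third factor doubles the multiplicity, while the other $t$ are simple solutions.

So modulo $2$ the first equation defines the cycle which is the birational image of $\{(B,Q):BB^+=Q+Q^+\}$ under $t=B^2$, where $B$ is monic of degree $d$. By (M3) we may replace \eqref{tQ} by
\begin{equation}\label{BQ}
BB^+=Q+Q^+,\qquad QQ^+=F^+B^2+F(B^+)^2 .
\end{equation}
For given $B$, these equations determine the unordered pair $Q,Q^+$. They also give $Q(0)Q(1)=0$ and $Q(0)+Q(1)=B(0)B(1)$. So the condition $Q(1)\neq0$ requires $B(0)B(1)\neq0$, and then holds for exactly one member of the pair.

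\textbf{Odd multiplicity implies $B\in\cB_{a,b}$.} Put $\Pi=F(B')^2+(F')^2$. We claim that, for any monic $F$ of degree $m$, a solution of \eqref{BQ} of odd multiplicity has $\Pi=0$ at every root of $B$.

For a monic polynomial $g$ with roots $v_k$, the Jacobian of $g\mapsto gg^+$ is a ratio of Vandermonde determinants, equal to $\rho(g)=\prod_{k<l}(v_k+v_l+1)$. The second equation of \eqref{BQ} has zero derivative with respect to $B$, so $\mathrm{Jac}=\rho(B)\rho(Q)$. Adjoin the roots $v_1,\ldots,v_d$ of $B$, which is a free extension of rings. The first equation alone then defines an affine space, on which
\[
\rho(Q)^2=\mathrm{Res}(Q,Q^+)=\mathrm{Res}(Q,BB^+)=\prod_kQ(v_k)^2 .
\]
Hence $\rho(Q)=\prod_kQ(v_k)$.

Put $q=Q(v_1)$ and $\beta=B^+(v_1)=\prod_{k>1}(v_1+v_k+1)$. Since $Q(v_k)\equiv q$ modulo $v_1+v_k+1$, the product $\prod_{k>1}Q(v_k)$ lies in the ideal $(q,\beta)$. As $\beta$ divides $\rho(B)$, we get $\mathrm{Jac}\in(q^2\beta,q\beta^2)$. On the other hand \eqref{BQ} gives $Q^2+QBB^+=F^+B^2+F(B^+)^2$. Evaluating this and its derivative at $v_1$,
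\[
q^2=F\beta^2,\qquad q\beta B'=F'\beta^2 ,
\]
where $F,F',B'$ stand for their values at $v_1$. Therefore
\[
\beta^3F(B')^2=q\beta^2F'B'=\beta^3(F')^2,\qquad
q\beta^2F(B')^2=\beta^3FF'B'=q\beta^2(F')^2 .
\]
So $\Pi(v_1)$ annihilates $q^2\beta=F\beta^3$ and $q\beta^2$, and hence annihilates $\mathrm{Jac}$. By (M4) and faithful flatness, $\Pi(v_1)$ is not a unit at any point lying over a solution of odd multiplicity. This proves the claim.

For $F=u^a(u+1)^b$ and $B(0)B(1)\neq0$, the claim forces the roots of $B$ to be simple. So $B\in\cB_{a,b}$.

\textbf{The converse.} Let $B\in\cB_{a,b}$, take $A,f$ from \eqref{pell}, and write $f+f^+=(u+\kappa)(u+\kappa+1)$. Then
\[
Q=AB^++A^+B+(u+\kappa)BB^+
\]
solves \eqref{BQ}, and the two choices of $\kappa$ give $Q$ and $Q^+$. Keeping $A,f,\kappa$ fixed, move $B$ along a line on which $\rho(B)$ is not identically zero, and let $F$ and $Q$ move according to these formulas. At the generic point of the line this solution is simple, because $Q(v_k)^2=F(v_k)B^+(v_k)^2\neq0$ and so $\mathrm{Jac}\neq0$.

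By (M2), with weights $2$ for $B$ and $3$ for $Q$, the multiplicity of the original solution is the sum of the multiplicities of the generic solutions which specialize to it. Any of these with odd multiplicity satisfies $\Pi(v_k)=0$ for all $k$, by the claim. The Jacobian matrix of these $d$ equations in $v_1,\ldots,v_d$ is diagonal with entries $F'(v_k)B'(v_k)^2$, which are nonzero at the original $B$. So only one generic solution of odd multiplicity specializes to ours, and the sum is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Cut the cylindrical grid $\Z^2/\Z(b,-a)$ across $m$ edges. Edges $1,\ldots,a$ enter the vertices $(1,a),\ldots,(1,1)$ from the left, and edges $a+1,\ldots,m$ enter $(1,1),\ldots,(b,1)$ from below. Place $V$ on each edge and $\sT$ at each vertex. Translating the cut by $(1,0)$ adds a column of $a$ vertices, and translating it by $(0,1)$ adds a row of $b$ vertices. The corresponding operators on $\cH$ are
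\[
U_1=\sP_{a+1,a+2}\cdots\sP_{a+1,m}\sT_{a+1,1}\cdots\sT_{a+1,a},\qquad
U_2=\sP_{a,a-1}\cdots\sP_{a1}\sT_{am}\cdots\sT_{a,a+1}.
\]
A product of these depends only on the region swept out. So they commute, and $U_1^b=U_2^a$ is the operator of the $a$ by $b$ rectangle. They commute with $t$ and $\tau$ for the same reason as the $K_j$ do.

Let $W$ be the sum of the generalized eigenspaces of $U_2$ with nonzero eigenvalue. For $j\neq a$, joining the outputs $j$ and $j+1$ of the rectangle creates a double edge. As $\sT^2=0$, this gives $\sE_{j,j+1}U_2^a=0$, so $\sE_{j,j+1}W=0$. Since $\sS=(1+\sE)\sP$,
\[
K_a=(1+\sE_{a-1,a})\cdots(1+\sE_{12})U_2,\qquad
\bar K_{a+1}=(1+\sE_{a+1,a+2})\cdots(1+\sE_{m-1,m})U_1 .
\]
So $K_a=U_2$ and $\bar K_{a+1}=U_1$ on $W$. As $\phi(0)=\phi(1)=0$, \eqref{K} shows that $\bar K_a$ and $K_{a+1}$ vanish on $W$, and that
\[
t(0)=U_1,\qquad t(1)=U_2,\qquad \tau(1)=U_1U_2\qquad\text{on }W .
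\]
Conversely $\tau(1)=t(0)K_a$ has $U_2$ as a right factor. Hence $W$ is the sum of the spaces $\cH_{t,\tau}$ with $\tau(1)\neq0$. By Lemmas~\ref{complete} and~\ref{parity} every $B\in\cB_{a,b}$ occurs in $W$, so $U_1^b=U_2^a$ gives
\begin{equation}\label{relation}
B(0)^b=B(1)^a .
\end{equation}

The sum in the theorem is therefore unchanged by adding $(b,-a)$ to $(r,s)$. It is also unchanged by doubling $(r,s)$, since Frobenius permutes $\cB_{a,b}$. The same is true of $Z_L$. So in comparing the sum with the coefficient of $X^2Y$ we may assume $r,s>0$.

Let $\mathrm{ch}\,\cH_{t,\tau}\in\Z[\xi^{\pm1},\eta^{\pm1}]$ be the character for the action of $\mathrm{diag}(\xi,\eta,\eta^{-1},\xi^{-1})^{\otimes m}$, which commutes with $t$ and $\tau$. Expanding each $\sT$ into its three pairings shows that $Z_L$ is the trace of this operator times $U_1^rU_2^s$. Thus
\begin{equation}\label{trace}
Z_L=\sum_{\tau(1)\neq0}\mathrm{ch}\,\cH_{t,\tau}\cdot t(0)^rt(1)^s .
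\end{equation}

We claim that each character here is divisible over $\Z$ by $XY(X+Y)$. Consider the four endomorphisms $\nu$ of $V$ given by
\[
(e_{-2}\mapsto e_1,\ e_{-1}\mapsto e_2),\qquad(e_2\mapsto e_1,\ e_{-1}\mapsto e_{-2}),\qquad(e_{-1}\mapsto e_1),\qquad(e_{-2}\mapsto e_2),
\]
the other basis vectors going to $0$. Each acts on $\cH$ as a derivation, has square zero, and commutes with every $\sP$ and $\sE$. The first two have no homology on $V$, hence none on $\cH$. For the third, the homology of $V$ is spanned by $e_2$ and $e_{-2}$, and $\sT$ sends their tensor products to $0$ or to $e_1\wedge e_{-1}=\nu(e_{-1}\otimes e_{-1})$. So $U_2$ is zero on homology, and $W$ has no homology. The fourth is similar.

Thus all four are exact on each summand $\cH_{t,\tau}$ of $W$, and its character is divisible by $1+\xi\eta$, $1+\xi/\eta$, $1+\xi^2$ and $1+\eta^2$. These are distinct primes with product $\xi^2\eta\,XY(X+Y)$, which proves the claim.

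The quotient of the character by $XY(X+Y)$ takes the value $\dim\cH_{t,\tau}/16$ at $\xi=\eta=1$. Divide \eqref{trace} by $XY(X+Y)$ and evaluate at this point, where $X=Y=0$ in characteristic $2$. The left side gives the coefficient of $X^2Y$ in $Z_L$. By Lemmas~\ref{complete} and~\ref{parity} the right side gives $\sum_BB(0)^{2r}B(1)^{2s}=\sum_BB(0)^rB(1)^s$. Proposition~\ref{coefficient} completes the proof.
\end{proof}

\section{$\widetilde{C_n}(a,b)$ for $a+b$ odd}\label{sec opp}

Equation \eqref{pell} says that $F$ is the norm of a function on the curve $y^2+y=f(u)$. This lets us list $\cB_{a,b}$.

Let $\cE$ be the elliptic curve $y^2+y=x^3+x$ over $\F_2$, with origin $O$. The automorphism $\ii(x,y)=(x+1,y+x)$ has square $-1$, so $\Z[\ii]$ acts on $\cE$, with $\gamma$ having degree $|\gamma|^2$. The four units act freely on $\cE\smallsetminus O$, and the quotient is the affine line with coordinate $z=x^2+x$. Call $\gamma$ odd or even according to the parity of $|\gamma|^2$. An odd $\gamma$ is separable, while $1+\ii$ is purely inseparable.

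For $\gamma\neq0$, the \textbf{division polynomial} $\psi_\gamma\in\F_2[z]$ is the one whose divisor on $\cE\smallsetminus O$ is $\gamma^*(O)$. For odd $\gamma$ it is squarefree of degree $(|\gamma|^2-1)/4$. For even $\gamma$ it is a square, of degree at most $(|\gamma|^2-2)/4$.

Normalize functions on $\cE$ to have leading coefficient $1$ in the local parameter $x/y$ at $O$. If $\alpha=a+b\ii$ is odd and $P\neq O$ satisfies $\alpha P=O$, let $g_P$ be the function with divisor $a(P)+b(\ii P)-(a+b)(O)$.

\begin{prop}\label{torsion}
Let $a,b>0$ with $a+b$ odd. Write $g_P=A_P(u)+B_P(u)y$, where $u=x+x(P)$. Then $P\mapsto B_P$ is a bijection from the nonzero points of $\ker(a+b\ii)$, modulo units, to $\cB_{a,b}$. In particular $|\cB_{a,b}|=(a^2+b^2-1)/4$.
\end{prop}

\begin{proof}
The pole at $O$ shows that $B_P$ is monic of degree $d$. The norm of $g_P$ is $F$, which is an identity of the form \eqref{pell}. Also $B_P(0)=g_P(-P)$ and $B_P(1)=g_P(-\ii P)$ are nonzero. So $B_P\in\cB_{a,b}$.

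Given $B\in\cB_{a,b}$, take $A,f$ from \eqref{pell}, and let $\mathcal C$ be the curve $y^2+y=f(u)$. As $B(0)B(1)\neq0$, the function $A+By$ has divisor $a(P_0)+b(P_1)-(a+b)(O)$, for points $P_0$ and $P_1$ over $u=0$ and $u=1$. It generates the function field over $\overline{\F}_2(u)$ and is a root of $g^2+Bg=F$. Hence the points $P$ with $B_P=B$ are exactly the images of $P_0$ under those isomorphisms $\mathcal C\to\cE$ which have $x=u+c$ for a constant $c$ and send $(P_0,P_1)$ to a pair $(P,\ii P)$.

Comparing coefficients, there are eight isomorphisms $(u,y)\mapsto(u+c,y+c_1u+c_0)$: the value of $c^4+c$ is prescribed, $c_1$ is determined by $c$, and there are two choices of $c_0$. Each sends $(P_0,P_1)$ to a pair $(P,\pm\ii P)$. They differ by the quaternion subgroup of order $8$ in $\mathrm{Aut}(\cE)$ (see \cite{Si}, Appendix A), whose four elements outside $\{\pm1,\pm\ii\}$ anticommute with $\ii$. So the plus sign occurs for exactly one orbit of the units.
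\end{proof}

Define a character $\mu_{\alpha,P}$ of the additive group $\Z[\ii]$ by
\[
\mu_{\alpha,P}(r+s\ii)=g_P(-P)^rg_P(-\ii P)^s .
\]
For $a,b>0$ this is the summand $B_P(0)^rB_P(1)^s$ of Theorem~\ref{main}. The next lemma expresses it through division polynomials. It is a form of the quasi-periodicity of elliptic divisibility sequences and elliptic nets \cite{W,St}; we include a proof to fix the normalization.

\begin{lemma}\label{quasi}
If $\gamma P\neq O$ then $\psi_{\gamma-\alpha}(P)=\psi_\alpha'(P)\,\mu_{\alpha,P}(\gamma)\,\psi_\gamma(P)$, the derivative being with respect to $z$.
\end{lemma}

\begin{proof}
Two functions defined over $\F_2$ with the same divisor on $\cE\smallsetminus O$ are equal. Let $P$ vary for the moment, and for $\gamma=r+s\ii$ let $f_{\gamma,P}$ be the function with divisor
\[
(\gamma P)-r(P)-s(\ii P)+(r+s-1)(O).
\]
Regard $\psi_\gamma(P)f_{\gamma,P}(Z)$ as a function on $(\cE\smallsetminus O)\times\cE$. Its leading coefficient along $Z=O$ is $\psi_\gamma(P)$, whose zeros are exactly accounted for by the curve $Z=\gamma P$. So its divisor contains no fibre $P=\text{constant}$. For $\varepsilon\in\{1,\ii\}$ the curve $Z=-\varepsilon P$ misses the curves $Z=P$, $Z=\ii P$ and $Z=O$. Restricting to it and comparing divisors gives, for $\gamma\neq-\varepsilon$,
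\[
\psi_\gamma(P)f_{\gamma,P}(-\varepsilon P)=\psi_{\gamma+\varepsilon}(P).
\]

Now let $\alpha P=O$. Then $f_{\gamma-\alpha,P}=f_{\gamma,P}\,g_P$. So the ratio $\psi_{\gamma-\alpha}(P)/\psi_\gamma(P)$ is multiplied by $g_P(-\varepsilon P)$ when $\varepsilon$ is added to $\gamma$, provided that neither $\gamma$ nor $\gamma+\varepsilon$ kills $P$. The annihilator of $P$ is an ideal whose points are at least $\sqrt5$ apart, so its complement in the square grid is connected. The ratio therefore equals $c\,\mu_{\alpha,P}(\gamma)$ for a constant $c$.

Finally $\psi_{1-\alpha}\psi_{-1-\alpha}=\psi_\alpha^2\cdot(x+x\circ\alpha)$, again by divisors. Since $\alpha^*dx=dx=dz$, the right side takes the value $\psi_\alpha'(P)^2$ at $P$. The left side takes the value $c^2$.
\end{proof}

\begin{thm}\label{opposite}
Let $a,b>0$ be coprime with $a+b$ odd, and put $\alpha=a+b\ii$. At each of the $(a^2+b^2-1)/4$ roots of $\psi_\alpha$ there is a unique $\lambda\neq0$ with
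\[
\lambda^a=\psi_{\alpha-1}/\psi_\alpha',\qquad\lambda^b=\psi_{\alpha-\ii}/\psi_\alpha' .
\]
Let $\sigma_n(a,b)$ be the sum of the $n$th powers of these $\lambda$. Then $\sigma_n(a,b)=\sigma_n(b,a)$, and whenever $C_n(a,b)$ is 4-regular,
\[
c_2^{(2)}(\widetilde{C_n}(a,b))=\sigma_n(a,b).
\]
The sequence $\sigma_n(a,b)$ is purely periodic. Its period divides $2^e-1$ for any $e>0$ such that $(1+\ii)^e$ is congruent modulo $\alpha$ to one of $\pm1,\pm\ii$.
\end{thm}

\begin{proof}
By Lemma~\ref{quasi} the two quotients are $B_P(0)$ and $B_P(1)$. So $\lambda$ exists and is unique by \eqref{relation}, and $B_P(0)^rB_P(1)^s=\lambda^{ar+bs}$. Now use Theorem~\ref{main} and Proposition~\ref{torsion}. The bijection $B\mapsto B^+$ from $\cB_{a,b}$ to $\cB_{b,a}$ gives the symmetry.

The addition law gives $x(P+\ii P)=x(P)^2+1$, so $1+\ii$ acts on $z$ by squaring. Hence the roots of $\psi_\alpha$, and with them the $\lambda$, lie in $\F_{2^e}$.
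\end{proof}

Table~\ref{small} gives all cases with $a+b\leq7$. It is obtained by hand from Definition~\ref{def B}, whose divisibility condition for odd $a$ reads $B\mid(uB')^2+F$. The second row recovers the period $7$ found by computer in \cite{Ypref}. The last four rows solve families for which \cite{Ycirc} proved the existence of a recurrence. For example $c_2^{(2)}(\widetilde{C_n}(1,4))=0$ exactly when $n\equiv0,1,2,4,5,8$ or $10 \bmod 15$.

\begin{table}[ht]
\caption{The set $\cB_{a,b}$ and the polynomial whose roots are the $\lambda$}\label{small}
\centering
\footnotesize
\begin{tabular}{|c|l|l|l|}
\hline
$(a,b)$ & $B$ & $c$ runs over the roots of & $\lambda$ runs over the roots of\\
\hline
$(1,2)$ & $1$ & & $\lambda+1$\\
$(3,2)$ & $u+c$ & $c^3+c+1$ & $\lambda^3+\lambda^2+1$\\
$(1,4)$ & $u+c$ & $c^4+c+1$ & $\lambda^4+\lambda+1$\\
$(3,4)$ & $u^2+cu+1/c$ & $c^6+c^3+c^2+1$ & $\lambda^6+\lambda^2+\lambda+1$\\
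$(5,2)$ & $u^2+cu+c/(c+1)^2$ & $c^7+c^5+c^4+c^3+1$ & $\lambda^7+\lambda^6+\lambda^3+\lambda+1$\\
$(1,6)$ & $u^2+cu+c^5+c^2+1$ & $c^9+c+1$ & $\lambda^9+\lambda^8+\sum_{j=0}^6\lambda^j$\\
\hline
\end{tabular}
\end{table}

\section{$\widetilde{C_n}(a,b)$ for $a$ and $b$ odd}\label{sec odd}

Theorem~\ref{main} and Proposition~\ref{bipartite} already cover each of these graphs, but with a first basis vector which depends on $n$. The residue theorem removes this dependence.

\begin{thm}\label{both odd}
Let $0<a<b$ be odd and coprime. Whenever $C_n(a,b)$ is 4-regular,
\[
c_2^{(2)}(\widetilde{C_n}(a,b))=n\,\sigma_n\!\left(\frac{b-a}{2},\frac{b+a}{2}\right).
\]
\end{thm}

\begin{proof}
For even $n$ this is Proposition~\ref{bipartite}, so let $n\geq5$ be odd. For odd $\alpha$ put $\Sigma(\alpha,\gamma)=\sum_P\mu_{\alpha,P}(\gamma)$, with one $P$ over each root of $\psi_\alpha$. By Lemma~\ref{quasi} the choice of $P$ does not matter, and $\mu_{\varepsilon\alpha,P}(\varepsilon\gamma)=\mu_{\alpha,P}(\gamma)$ for every unit $\varepsilon$. Rotating $\alpha$ into the first quadrant, Theorem~\ref{main} says that a simple grid with basis $-\ii\alpha,\gamma$ has invariant $\Sigma(\alpha,\gamma)$, provided that $\alpha$ is off the axes and $\re(\alpha\bar\gamma)>0$.

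Write $a+b\ii=(1+\ii)\alpha$, so that $\alpha=\frac{b+a}2+\frac{b-a}2\ii$ is odd. Choose $\beta$ off the axes with $|\beta|>|\alpha|$ and $\re((1+\ii)\alpha\bar\beta)=n$. Then $\beta$ is odd, and the lattice of $C_n(a,b)$ has the basis $\beta,\ \ii(1+\ii)\alpha$. So its invariant is $\Sigma(\beta,(1+\ii)\alpha)$. On the other hand, the power sum in the statement is $\Sigma(\alpha,(1-\ii)\beta)$.

To compare the two, consider
\[
\frac{\sqrt{\psi_{\beta-\alpha}\,\psi_{\beta-\ii\alpha}}}{\psi_\alpha\,\psi_\beta}\,dz .
\]
The numerator is a polynomial because $\beta-\alpha$ and $\beta-\ii\alpha$ are even. The degree of the fraction is at most
\[
\frac{|\beta-\alpha|^2+|\beta-\ii\alpha|^2-4}{8}-\frac{|\alpha|^2+|\beta|^2-2}{4}=-\frac n4<-1 .
\]
So the finite residues add up to zero, and so do their squares. By Lemma~\ref{quasi}, the squared residue is $\mu_{\alpha,P}((1-\ii)\beta)$ at a root of $\psi_\alpha$ alone, and $\mu_{\beta,P}((1+\ii)\alpha)$ at a root of $\psi_\beta$ alone.

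At a common root the numerator vanishes to order at least $2$, so there is no pole, and we must show that these two quantities agree there. Expanding $\psi_{1-\alpha-\beta}(P)$ by Lemma~\ref{quasi} in the two possible orders gives $\mu_{\alpha,P}(\beta)=\mu_{\beta,P}(\alpha)$. With $\ii\alpha$ in place of $\alpha$ it gives $\mu_{\alpha,P}(-\ii\beta)=\mu_{\beta,P}(\ii\alpha)$. The product of these is the required equality.
\end{proof}

The first row of Table~\ref{small} now gives $c_2^{(2)}(\widetilde{C_n}(1,3))\equiv n$, as in \cite{Ycirc}. The other rows give, in order, the gaps $(1,5)$, $(3,5)$, $(1,7)$, $(3,7)$ and $(5,7)$. For example $c_2^{(2)}(\widetilde{C_n}(1,5))=1$ exactly when $n\equiv1,7,9$ or $11\bmod14$.

\section{Conclusion}

Proposition~\ref{bipartite} and Theorem~\ref{main} determine $c_2^{(2)}$ for every simple toroidal grid. For circulants, the large systems of recurrences collapse to a single sequence of power sums whose number of terms is quadratic in the gaps. The reason is that almost all of the $4^{a+b}$ dimensions on which the transfer matrix acts make an even contribution.

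We prove nothing about odd primes. The count of closed trails and the cancellations by symmetry are both particular to $p=2$, and an answer of the same shape should not be expected elsewhere. A sum of $n$th powers in characteristic $3$ has period prime to $3$, whereas the period observed in \cite{Ypref} for $c_2^{(3)}(\widetilde{C_n}(2,3))$ is $4356$. Still, the periods reported there are far smaller than the sizes of the recurrences would suggest, and it is natural to ask whether commuting transfer matrices account for this at every prime.

\end{document}
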